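\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14cm,totalheight=21.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\hpq}{\hyp^{p,q}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\V}{\mathbf{V}}
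\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Ricci and Weitzenb\"ock curvature of maximal submanifolds]{On the Ricci and Weitzenb\"ock curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that complete maximal spacelike $p$-submanifolds of $\hpq$ have nonpositive Ricci curvature, for all $p$ and $q$. More generally, their Weitzenb\"ock curvature operator is nonpositive on forms of every degree, and its kernel consists of the parallel forms. This strengthens the scalar curvature bound of Moriani and Trebeschi. We classify the submanifolds whose Ricci tensor degenerates: they have a factor built from a hyperbolic affine sphere.

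We also show that the expected bound on the sectional curvature is false for every $p\ge3$ and $q\ge1$, even in the presence of a cocompact action of a hyperbolic lattice.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(\V,\Q)$ be a real quadratic space of signature $(p,q+1)$. The quadric
\[\hpq:=\{x\in\V\ |\ \Q(x)=-1\}\]
is the \emph{pseudo-hyperbolic space}. It has signature $(p,q)$ and sectional curvature $-1$. We are interested in its connected $p$-dimensional submanifolds whose induced metric is Riemannian and complete, and whose mean curvature is zero. We call them \emph{complete maximal $p$-submanifolds}. Seppi, Smith and Toulisse \cite{sst} classified them by their boundary at infinity, and Moriani and Trebeschi proved the following estimate.

\begin{thm*}[\cite{mt}]
A complete maximal $p$-submanifold $M$ of $\hpq$ satisfies $\Scal_M\le0$. If $\Scal_M$ vanishes somewhere, then $M$ is a \emph{pseudo-flat}, that is, a product of $p$ copies of $\hyp^1$.
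\end{thm*}

They also obtained $\ric\le0$ for $q=1$, and presented these results as evidence that the sectional curvature is always nonpositive. We prove a bound much stronger than the scalar one, in every signature, and we disprove the sectional one.

\subsection{Main results}
The \emph{Weitzenb\"ock operator} $\W$ of a Riemannian manifold is the symmetric endomorphism of the exterior bundle defined by $dd^*+d^*d=\nabla^*\nabla+\W$. On $1$-forms it is the Ricci tensor.

\begin{thmx}\label{thm:W}
The Weitzenb\"ock operator of a complete maximal $p$-submanifold $M$ of $\hpq$ satisfies
\[\W\le0\]
on forms of every degree. Moreover, a form $\omega$ at a point of $M$ satisfies $\scal{\W\omega}{\omega}=0$ if and only if it extends to a parallel form on $M$.
\end{thmx}

The \emph{mixed curvature} of two orthogonal subspaces $P,P'$ of $\T_xM$, with orthonormal bases $(e_i)$ and $(e'_j)$, is $K(P,P'):=\sum_{i,j}\sec(e_i,e'_j)$. On decomposable forms, Theorem~\ref{thm:W} reads as follows.

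\begin{thmx}\label{thm:mixed}
If $M$ is a complete maximal $p$-submanifold of $\hpq$, then
\[K(P,P^\perp)\le0\]
for every subspace $P$ of every tangent space. In particular,
\[\ric_M\le0.\]
Equality holds for $P$ if and only if $P$ is tangent to a factor of a decomposition of $M$ as a Riemannian product.
\end{thmx}

Tracing the Ricci bound gives the inequality of \cite{mt}, and their equality case follows too (Remark~\ref{rem:mt}). In terms of the second fundamental form, their estimate $\|\sff\|^2\le p(p-1)$ is replaced by $\|\sff(v,\cdot)\|^2\le p-1$ for each unit vector $v$.

\vspace{0.3cm}\noindent\textit{Rigidity.} In higher codimension, a maximal submanifold can be a Riemannian product without being embedded as a product. Section~\ref{sec:product} describes two such families: the \emph{Segre submanifolds} $\hyp^a\times\hyp^b\subset\hyp^{a+b,ab}$, and the \emph{affine cylinders} $\R\times\Sigma\subset\hyp^{n,n-1}$, where $\Sigma\subset\R^n$ is a complete hyperbolic affine sphere. There are no others. Call $M$ \emph{indecomposable} if it is not embedded as a product (Definition~\ref{de:product}).

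\begin{thmx}\label{thm:rigid}
An indecomposable complete maximal $p$-submanifold of $\hpq$ which is isometric to a nontrivial Riemannian product is a Segre submanifold or an affine cylinder.

Moreover, a complete maximal $p$-submanifold has negative definite Ricci tensor at every point, unless one of its indecomposable factors is an affine cylinder.
\end{thmx}

\vspace{0.1cm}\noindent\textit{Optimality.} Theorem~\ref{thm:mixed} fails for every pair of nonzero dimensions which are not complementary. It is enough to see this in $\hyp^{p,1}$, which is totally geodesic in $\hpq$ for $q\ge1$.

\begin{thmx}\label{thm:positive}
Let $a,b\ge1$ with $a+b<p$. There are a complete maximal hypersurface $M$ of $\hyp^{p,1}$ and orthogonal subspaces $P,P'\subset\T_xM$ of dimensions $a,b$ such that $\sec(w,w')>0$ for all unit vectors $w\in P$ and $w'\in P'$.
\end{thmx}

Thus, in an orthonormal frame, the sum of the $p-1$ curvatures $\sec(e_1,e_j)$ is always nonpositive, while $p-2$ of them can be positive. Positive curvature also occurs on compact quotients.

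\begin{thmx}\label{thm:cocompact}
For every $p\ge3$ there are a closed hyperbolic $p$-manifold $N$ and a representation $\pi_1(N)\to\mathrm{O}(p,2)$ acting freely, properly discontinuously and cocompactly on a complete maximal hypersurface of $\hyp^{p,1}$ which has a plane of positive sectional curvature.
\end{thmx}

\subsection{Historical background}
\noindent\textit{Extrinsic curvature.} Ishihara \cite{ish} proved $\|\sff\|^2\le pq$. Together with \cite{mt}, this gives the sharp bound $\|\sff\|^2\le p\min\{q,p-1\}$. By Lemma~\ref{lem:W} and the Cauchy--Schwarz inequality, it implies
\[\W\le k(p-k)\big(\min\{q,p-1\}-1\big)\]
on $k$-forms. So the inequality in Theorem~\ref{thm:W} follows from earlier work when $q=1$ or $p=2$. For $p\ge3$ and $q\ge2$ it is, to our knowledge, new already in degree one. Our results do not replace Ishihara's bound when $q<p-1$, and we do not treat nonzero parallel mean curvature.

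\vspace{0.3cm}\noindent\textit{Intrinsic curvature.} Complete maximal surfaces are nonpositively curved \cite{che,lt}. In higher dimension, Trebeschi \cite{tre} obtains negative sectional curvature for hypersurfaces of $\hyp^{p,1}$ with thin convex hull, and records as open the question whether all entire hypersurfaces of constant mean curvature are Hadamard manifolds. Theorem~\ref{thm:positive} answers it negatively.

The model for our Ricci estimate is Calabi's theorem that complete hyperbolic affine spheres have $\ric\le0$ \cite{cal72}. It turns out to be the special case of Theorem~\ref{thm:mixed} in which $M$ is an affine cylinder.

\subsection{Geometric relevance}
A hyperbolic group with boundary $\sph^{p-1}$ which is convex cocompact in $\hpq$ acts cocompactly on a complete maximal $p$-submanifold \cite{sst}. It is observed in \cite{mt} that negative sectional curvature of this submanifold would constrain such groups, and for $p=3$ would link them to Cannon's conjecture. The representations of Theorem~\ref{thm:cocompact} are convex cocompact by \cite{bk}, so negative sectional curvature fails in this very setting. What does follow from Gromov-hyperbolicity is a uniform negative bound on $K(P,P^\perp)$ (Corollary~\ref{cor:delta}).

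\subsection{Main ingredients}
The central point is an identity expressing $\Delta\W-2p\W$ as a sum of squares (Proposition~\ref{pro:formula}). Its trace in degree one is the Bochner formula used in \cite{mt}. To find it, we let the shape operators act on forms as derivations, as in Savo's work \cite{sav}, and insert Simons' identity. We then apply the maximum principle to the largest eigenvalue, as Calabi did in \cite{cal72}.

The equality case uses Hamilton's argument for the kernel of a semidefinite tensor \cite{ham}, and the averaging of curvature over the holonomy group from \cite{sim62}. Theorem~\ref{thm:positive} comes from an ordinary differential equation. For Theorem~\ref{thm:cocompact} we approximate the boundary of one solution by limit sets. We use the bending along de Sitter polygons of Monclair, Schlenker and Tholozan \cite{mst}, applied to arithmetic manifolds of the kind introduced by Gromov and Thurston \cite{gt}.

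\subsection{Organization of the paper}
Section~\ref{sec:background} collects background material, and Section~\ref{sec:product} presents the submanifolds that achieve equality. Section~\ref{sec:forms} computes $\W$ from the shape operators. Theorem~\ref{thm:W} is proved in Section~\ref{sec:bochner}, Theorems~\ref{thm:mixed} and~\ref{thm:rigid} in Section~\ref{sec:applications}, and Theorems~\ref{thm:positive} and~\ref{thm:cocompact} in Section~\ref{sec:positive}.

\section{Maximal submanifolds of pseudo-hyperbolic spaces}\label{sec:background}
\subsection{Fundamental equations}
Let $M$ be a spacelike $p$-submanifold of $\hpq$, with $p\ge1$ and $q\ge0$. We regard it as a submanifold of $\V$, with position vector $x$. Its normal bundle $\No$ in $\V$ has rank $q+1$ and is negative definite. We write $\scal{\cdot}{\cdot}$ for the positive definite product on $\V=\T_xM\oplus\No_x$ given by $\Q$ on $\T_xM$ and by $-\Q$ on $\No_x$. The flat connection $D$ of $\V$ decomposes as
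\[D_XY=\nabla_XY+h(X,Y),\qquad D_X\nu=A_\nu X+\nabla^\No_X\nu,\]
where $\scal{A_\nu X}{Y}=\scal{h(X,Y)}{\nu}$. The section $x$ of $\No$ is parallel, $A_x=\Id$, and $h(X,Y)=\sff(X,Y)+\scal{X}{Y}x$.

We use orthonormal frames $e_1,\dots,e_p$ of $\T M$ and $\nu_0=x,\nu_1,\dots,\nu_q$ of $\No$, and set $A_\alpha:=A_{\nu_\alpha}$. \emph{Greek indices range from $1$ to $q$ unless otherwise indicated.} We write $\Delta=\tr\nabla^2$. Then $M$ is maximal if and only if $\tr A_\alpha=0$ for all $\alpha$, or equivalently $\Delta x=px$.

With $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Gauss and Ricci equations are
\begin{align}
R_{X,Y}Z&=\sum_{\alpha=0}^q\big(\scal{A_\alpha X}{Z}A_\alpha Y-\scal{A_\alpha Y}{Z}A_\alpha X\big),\label{eq:gauss}\\
R^\No_{X,Y}\nu_\beta&=\sum_\alpha\scal{[A_\alpha,A_\beta]X}{Y}\nu_\alpha,\label{eq:ricci}
\end{align}
and the Codazzi equation says that $\nabla h$ is totally symmetric. If $M$ is maximal, then
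\begin{equation}\label{eq:ric}
\ric=\sum_\alpha A_\alpha^2-(p-1)\ge-(p-1).
\end{equation}

Let $\nabla_iA_\alpha$ and $\Delta A_\alpha$ denote the $\nu_\alpha$-components of $\nabla_{e_i}h$ and $\Delta h$. We recall Simons' identity, with its proof since the signs matter.

\begin{lem}[\cite{sim68,ish}]\label{lem:simons}
If $M$ is maximal, then
\[\Delta A_\alpha=-pA_\alpha+\sum_\beta\tr(A_\alpha A_\beta)A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]].\]
\end{lem}
\begin{proof}
Since $\nabla h$ is symmetric and $\tr h$ is parallel, commuting derivatives gives
\[(\Delta h)(X,Y)=\sum_i\Big(R^\No_{e_i,X}h(e_i,Y)-h(R_{e_i,X}e_i,Y)-h(e_i,R_{e_i,X}Y)\Big).\]
By \eqref{eq:ricci}, \eqref{eq:ric} and \eqref{eq:gauss}, the $\nu_\alpha$-components of the three terms are $\scal{LY}{X}$, where $L$ is respectively
\[\sum_\beta[A_\alpha,A_\beta]A_\beta,\quad \sum_\beta A_\beta^2A_\alpha-(p-1)A_\alpha,\quad \sum_\beta\big(\tr(A_\alpha A_\beta)A_\beta-A_\beta A_\alpha A_\beta\big)-A_\alpha.\]
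Adding them gives the result.
\end{proof}

\subsection{Known results in $\hpq$}\label{sub:known}
Write $x=(\xi,\eta)\in\R^p\oplus\R^{q+1}$. The map $x\mapsto\big((\xi,1)/|\eta|,\eta/|\eta|\big)$ identifies $\hpq$ conformally with $\sph^p_+\times\sph^q$, where $\sph^p_+$ is an open hemisphere. The space of isotropic rays becomes the boundary $\sph^{p-1}\times\sph^q$. The group $\mathrm{O}(p,q+1)$ preserves the class of graphs of $1$-Lipschitz maps $\sph^{p-1}\to\sph^q$. Such a graph is \emph{admissible} if it contains no two opposite rays, which is an open condition.

A complete spacelike immersed $p$-submanifold is embedded as the graph of a $1$-Lipschitz map $\sph^p_+\to\sph^q$ \cite[Section~3]{sst}. In particular it is diffeomorphic to $\R^p$.

\begin{thm}[\cite{ish}]\label{thm:ish}
Complete maximal $p$-submanifolds of $\hpq$ satisfy $\|\sff\|^2\le pq$.
\end{thm}

\begin{thm}[{\cite[Theorem~A and Section~5]{sst}}]\label{thm:sst}
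The map $M\mapsto\partial M$ is a homeomorphism from the space of complete maximal $p$-submanifolds, with the topology of smooth convergence on compact sets, to the space of admissible graphs, with the Hausdorff topology. The action of $\mathrm{O}(p,q+1)$ on pointed complete maximal $p$-submanifolds is cocompact.
\end{thm}

\section{Product submanifolds}\label{sec:product}
The span of a spacelike $p$-submanifold contains a maximal positive subspace of $\V$, so it is nondegenerate. We do not distinguish between $M\subset\V$ and $M$ viewed in its span.

\subsection{Extrinsic products}
\begin{de}\label{de:product}
Let $M_j\subset\hyp^{p_j,q_j}\subset\V_j$ be complete maximal $p_j$-submanifolds, and let $p=\sum_jp_j$. Their \emph{product} is
\[\Big\{\sum_j\sqrt{p_j/p}\;x_j\ \Big|\ x_j\in M_j\Big\}\subset\bigoplus_j\V_j.\]
A complete maximal submanifold is \emph{indecomposable} if it is not a product of two or more factors.
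\end{de}
A product satisfies $\Q(x)=-1$ and $\Delta x=px$, so it is a complete maximal $p$-submanifold. Products are recognized by a version of Moore's lemma \cite{moo}.

\begin{lem}\label{lem:moore}
Let $M$ be a complete maximal $p$-submanifold, and let $\T M=P_1\oplus P_2$ be a nontrivial parallel orthogonal splitting with $h(P_1,P_2)=0$. Then $M$ is a product with factors tangent to $P_1$ and $P_2$.
\end{lem}
\begin{proof}
By de Rham's theorem, $M$ is isometric to $M_1\times M_2$. Let $p_j$ and $\Delta_j$ be the dimension and the Laplacian of $M_j$. The mixed second derivatives of $x$ vanish, so $x_j:=\frac1p\Delta_jx$ is a function on $M_j$. We have $x=x_1+x_2$ and $\Delta_jx_j=px_j$.

Taking the divergence of $\Q(dx_1,dx_2)=0$ in each variable gives $\Q(x_1,x_2)=0$. Hence the spans $\V_j$ of the images of the $x_j$ are orthogonal. Each contains a positive $p_j$-plane, so it is nondegenerate of positive index $p_j$. Since $\Q(x_1)+\Q(x_2)=-1$, both terms are constant, and $0=\frac12\Delta_j\Q(x_j)=p_j+p\,\Q(x_j)$. So $\sqrt{p/p_j}\,x_j$ is a complete maximal submanifold of the quadric of $\V_j$.
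\end{proof}

\subsection{Segre submanifolds}
Endow $\R^{a,1}\otimes\R^{b,1}$ with minus the tensor product of the two forms. It has signature $(a+b,ab+1)$. The map
\[\hyp^a\times\hyp^b\to\hyp^{a+b,ab},\qquad(y_1,y_2)\mapsto y_1\otimes y_2\]
is isometric and satisfies $\Delta x=(a+b)x$. We call its image a \emph{Segre submanifold}. It is the noncompact analogue of one of the symmetric submanifolds of \cite{fer}.

\subsection{Affine cylinders}\label{sub:affine}
Let $E$ be a vector space of dimension $n$, and let $f\colon\Sigma\to E$ be a connected hypersurface transverse to the position vector. Its \emph{conormal} $f^*\colon\Sigma\to E^*$ is defined by $f^*(f)=1$ and $f^*(df)=0$, and its \emph{centroaffine metric} is $g=-df^*(df)$. Suppose that $g$ is positive definite. Then $f$ is a \emph{hyperbolic affine sphere} centered at the origin if and only if $\Delta_gf=(n-1)f$. In that case $\Delta_gf^*=(n-1)f^*$, and $g$ is a constant multiple of the Blaschke metric (see \cite{ns}). Every proper open convex cone contains a complete one asymptotic to its boundary \cite{cy}.

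Endow $E\oplus E^*$ with $\Q(y,\eta)=-\eta(y)$. If $\Sigma$ is a complete hyperbolic affine sphere, the map
\[\R\times\Sigma\to\hyp^{n,n-1},\qquad x=(e^tf,e^{-t}f^*)\]
induces the metric $dt^2+g$ and satisfies $\Delta x=nx$. We call its image an \emph{affine cylinder}. For $n=1$, $\Sigma$ is a point and we get $\hyp^1$. This construction is a form of the known correspondence between affine spheres and minimal Lagrangian submanifolds in para-complex geometry \cite{hil}.

\section{Differential forms and the Weitzenb\"ock operator}\label{sec:forms}
\subsection{Derivations of the exterior algebra}
We identify vectors and covectors. Let $\e(v)$ be exterior multiplication by $v$ and $\iota(v)$ its adjoint, so that $\iota(v)\e(w)+\e(w)\iota(v)=\scal{v}{w}$. Set $\e_i=\e(e_i)$ and $\iota_i=\iota(e_i)$. An endomorphism $L$ of $\T_xM$ acts on forms as the derivation
\[\wh L:=\sum_i\e(Le_i)\iota_i.\]
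The map $L\mapsto\wh L$ preserves brackets and adjoints, and $\wh\Id=k$ on $k$-forms. For symmetric $L$ and $L'$,
\begin{equation}\label{eq:car}
\sum_i\e(Le_i)\iota(L'e_i)=\wh{LL'},\qquad\sum_i\iota(L'e_i)\e(Le_i)=\tr(LL')-\wh{LL'}.
\end{equation}

\subsection{The Weitzenb\"ock operator}
We use the following standard formulas (see \cite[Chapter~9]{pet}). First,
\[\W=\sum_{i,j}\e_i\iota_j\wh R_{e_j,e_i}.\]
Next, if $(X_a)$ is an orthonormal eigenbasis of the curvature operator on $\Lambda^2\T_xM=\mathfrak{so}(\T_xM)$, with eigenvalues $r_a$, then
\begin{equation}\label{eq:eigen}
\scal{\W\omega}{\omega}=\sum_ar_a\|\wh X_a\omega\|^2.
\end{equation}
Finally, if $\omega_P$ is a unit volume form of a subspace $P$, then
\begin{equation}\label{eq:decomposable}
\scal{\W\omega_P}{\omega_P}=K(P,P^\perp).
\end{equation}
The next lemma is the spacelike version of a formula of Savo \cite{sav}.

\begin{lem}\label{lem:W}
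On $k$-forms of a maximal $p$-submanifold, $\W=\sum_\alpha\wh A_\alpha^2-k(p-k)$.
\end{lem}
\begin{proof}
By \eqref{eq:gauss},
\[\wh R_{e_j,e_i}=\sum_{\alpha=0}^q\big(\iota(A_\alpha e_i)\e(A_\alpha e_j)-\iota(A_\alpha e_j)\e(A_\alpha e_i)\big).\]
Since $A_\alpha$ is symmetric, $\sum_j\iota_j\iota(A_\alpha e_j)=0$. Using \eqref{eq:car} twice,
\[\W=\sum_{\alpha=0}^q\sum_i\e_i\iota(A_\alpha e_i)\big(\wh A_\alpha-\tr A_\alpha\big)=\sum_{\alpha=0}^q\wh A_\alpha\big(\wh A_\alpha-\tr A_\alpha\big).\]
The term $\alpha=0$ equals $k(k-p)$, and the other traces vanish.
\end{proof}

\section{A Bochner formula for the Weitzenb\"ock operator}\label{sec:bochner}
\subsection{The Laplacian of $\W$}
On $k$-forms, define
\[B_i:=\sum_\alpha\e(A_\alpha e_i)\wh A_\alpha+k\,\e_i,\qquad C_i:=\sum_\alpha\iota(A_\alpha e_i)\wh A_\alpha-(p-k)\,\iota_i.\]

\begin{pro}\label{pro:formula}
Let $M$ be a maximal spacelike $p$-submanifold of $\hpq$. For every $k$-form $\omega$ at a point of $M$,
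\begin{equation}\label{eq:main}
\begin{split}
\frac12\scal{(\Delta\W)\omega}{\omega}={}&p\scal{\W\omega}{\omega}+\sum_{i,\alpha}\|\wh{\nabla_iA_\alpha}\,\omega\|^2+\frac12\sum_{\alpha,\beta}\|[\wh A_\alpha,\wh A_\beta]\omega\|^2\\
&+\sum_i\big(\|B_i\omega\|^2+\|C_i\omega\|^2\big).
\end{split}
\end{equation}
In particular, $\Delta\W\ge2p\W$.
\end{pro}
\begin{proof}
Assume $\|\omega\|=1$. Set $\omega_\alpha:=\wh A_\alpha\omega$, $N_{\alpha\beta}:=[\wh A_\alpha,\wh A_\beta]$, and
\[s:=\sum_\alpha\|\omega_\alpha\|^2,\qquad T:=\sum_{\alpha,\beta}\tr(A_\alpha A_\beta)\scal{\omega_\alpha}{\omega_\beta},\qquad U:=\sum_{\alpha,\beta}\scal{N_{\alpha\beta}\omega_\alpha}{\omega_\beta}.\]
By Lemma~\ref{lem:W}, $\scal{\W\omega}{\omega}=s-k(p-k)$ and
\begin{equation}\label{eq:step0}
\frac12\scal{(\Delta\W)\omega}{\omega}=\sum_{i,\alpha}\|\wh{\nabla_iA_\alpha}\,\omega\|^2+\sum_\alpha\scal{\wh{\Delta A_\alpha}\,\omega}{\omega_\alpha}.
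\end{equation}

\step{1}{Inserting Simons' identity}
Since $\wh A_\beta$ is symmetric and $N_{\alpha\beta}=-N_{\beta\alpha}$,
\[\sum_{\alpha,\beta}\scal{[\wh A_\beta,N_{\beta\alpha}]\omega}{\omega_\alpha}=\sum_{\alpha,\beta}\scal{N_{\beta\alpha}\omega}{\wh A_\beta\wh A_\alpha\omega}-U=\frac12\sum_{\alpha,\beta}\|N_{\alpha\beta}\omega\|^2-U.\]
Lemma~\ref{lem:simons} then gives
\begin{equation}\label{eq:step1}
\sum_\alpha\scal{\wh{\Delta A_\alpha}\,\omega}{\omega_\alpha}=\frac12\sum_{\alpha,\beta}\|N_{\alpha\beta}\omega\|^2+T-U-ps.
\end{equation}

\step{2}{$T-U$ is a sum of squares}
Let $b_i:=\sum_\alpha\e(A_\alpha e_i)\omega_\alpha$ and $c_i:=\sum_\alpha\iota(A_\alpha e_i)\omega_\alpha$. By \eqref{eq:car},
\[\sum_i\|b_i\|^2=T-\sum_{\alpha,\beta}\scal{\wh{A_\alpha A_\beta}\,\omega_\alpha}{\omega_\beta},\qquad\sum_i\|c_i\|^2=\sum_{\alpha,\beta}\scal{\wh{A_\beta A_\alpha}\,\omega_\alpha}{\omega_\beta}.\]
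The sum of these two quantities is $T-U$.

\step{3}{Completing the squares}
We have $B_i\omega=b_i+k\e_i\omega$ and $C_i\omega=c_i-(p-k)\iota_i\omega$. By \eqref{eq:car} and $\tr A_\alpha=0$,
\[\sum_i\scal{b_i}{\e_i\omega}=-s,\quad\sum_i\scal{c_i}{\iota_i\omega}=s,\quad\sum_i\|\e_i\omega\|^2=p-k,\quad\sum_i\|\iota_i\omega\|^2=k.\]
Therefore
\[\sum_i\big(\|B_i\omega\|^2+\|C_i\omega\|^2\big)=T-U-2ps+pk(p-k)=T-U-ps-p\scal{\W\omega}{\omega}.\]
Together with \eqref{eq:step0} and \eqref{eq:step1}, this is \eqref{eq:main}.
\end{proof}

\subsection{Maximum principle}
From now on $M$ is complete and maximal, and the degree $k$ is fixed. If a form $\omega$ at $x$ is extended by parallel transport along the geodesics issuing from $x$, then
\begin{equation}\label{eq:barrier}
\Delta\scal{\W\omega}{\omega}=\scal{(\Delta\W)\omega}{\omega}\ge2p\scal{\W\omega}{\omega}\qquad\text{at }x.
\end{equation}

\begin{pro}\label{pro:nonpositive}
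The operator $\W$ is nonpositive.
\end{pro}
\begin{proof}
Let $\lambda$ be its largest eigenvalue. It is continuous, and it is bounded by Theorem~\ref{thm:ish}. Applied to a top eigenform, \eqref{eq:barrier} shows that $\Delta\lambda\ge2p\lambda$ in the barrier sense.

Suppose $\lambda(x_0)>0$, and let $r$ be the distance to $x_0$. By \eqref{eq:ric} and Laplacian comparison, $\Delta\cosh r\le p\cosh r$ in the barrier sense \cite{cal58}. For $0<\delta<\lambda(x_0)$, the function $\lambda-\delta\cosh r$ attains a positive maximum. At a maximum point, $\lambda>0$ and
\[2p\lambda\le p\,\delta\cosh r<p\lambda,\]
a contradiction.
\end{proof}

\begin{pro}\label{pro:kernel}
The kernel of $\W$ is a parallel subbundle. Its elements satisfy, for all $i,\alpha,\beta$,
\begin{equation}\label{eq:equality}
\wh{\nabla_iA_\alpha}\,\omega=0,\qquad[\wh A_\alpha,\wh A_\beta]\omega=0,\qquad B_i\omega=0.
\end{equation}
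\end{pro}
\begin{proof}
Let $d$ be the maximal dimension of $\ker\W$ over $M$, and let $\mu\le0$ be the sum of the $d$ largest eigenvalues. Summing \eqref{eq:barrier} over $d$ orthonormal eigenforms gives $\Delta\mu\ge2p\mu$ in the barrier sense. Since $\mu$ vanishes somewhere, the strong maximum principle of Hopf and Calabi \cite{cal58} gives $\mu\equiv0$. So $\ker\W$ has constant rank and is a smooth subbundle.

Let $\omega$ be a local section of it. Then $(\nabla_i\W)\omega=-\W\nabla_i\omega$, and pairing $\Delta(\W\omega)=0$ with $\omega$ yields
\[\frac12\scal{(\Delta\W)\omega}{\omega}=\sum_i\scal{\W\nabla_i\omega}{\nabla_i\omega}.\]
The right side is nonpositive, while by \eqref{eq:main} the left side is a sum of squares. Both vanish, which gives $\nabla_i\omega\in\ker\W$ and \eqref{eq:equality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
The inequality is Proposition~\ref{pro:nonpositive}, and parallel forms are annihilated by the curvature, hence by $\W$. Let $H$ be the holonomy group at $x$, with Lie algebra $\mathfrak h$. It is compact and connected because $M$ is simply connected. It remains to prove that $\mathfrak h$ acts trivially on $\ker\W_x$.

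\step{1}{Degree one}
For $v\in\ker\ric$, Equations \eqref{eq:gauss} and \eqref{eq:equality} give
\[\sum_je_j\wedge R_{e_i,e_j}v=\sum_{\alpha=0}^qA_\alpha e_i\wedge A_\alpha v=B_iv=0.\]
So $\scal{R_{e_i,e_j}v}{e_l}$ is symmetric in $(j,l)$ and skew in $(i,j)$, hence zero. The parallel bundle $\ker\ric$ is thus flat, and $H$ acts trivially on it.

\step{2}{Any degree}
Let $T':=(\ker\ric_x)^\perp$. By Step~1 we may view $H$ as a subgroup of $\mathrm{SO}(T')$ and $R_x$ as a curvature tensor on $T'$. Let $\bar R$ be the average of $R_x$ over $H$. It is $H$-invariant and takes values in $\mathfrak h$. By Cartan's construction, it is the curvature tensor of a simply connected symmetric space whose full isotropy algebra contains $\mathfrak h$.

The Ricci tensor of $\bar R$ is an average of negative definite forms on $T'$, so this symmetric space is of noncompact type. Hence its curvature operator is nonpositive, with image the full isotropy algebra (see \cite[Chapter~V]{hel}).

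The Weitzenb\"ock operator of $\bar R$ is the average of the $H$-conjugates of $\W_x$. It vanishes on $\ker\W_x$, because this space is $H$-invariant by Proposition~\ref{pro:kernel}. Formula \eqref{eq:eigen} for $\bar R$ now shows that the image of its curvature operator, and hence $\mathfrak h$, annihilates $\ker\W_x$.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Ricci and mixed curvature}
\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Apply Theorem~\ref{thm:W} to $\omega_P$ and use \eqref{eq:decomposable}. The form $\omega_P$ extends to a parallel form exactly when $P$ extends to a parallel distribution, and de Rham's theorem concludes.
\end{proof}

Observe that $\wh L\omega_P=0$ implies $L(P)\subset P$. So \eqref{eq:equality} gives, for every parallel distribution $P$, every parallel vector field $v$, and all normal vectors $\mu,\nu$,
\begin{align}
(\nabla h)(P,P^\perp)&=0,&[A_\mu,A_\nu]P&\subset P,\label{eq:P}\\
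(\nabla h)(v,\cdot)&=0,&[A_\mu,A_\nu]v&=0.\label{eq:v}
\end{align}

\begin{rem}\label{rem:mt}
If $\Scal_M(x)=0$, then $\ric_x=0$, so $\T M$ is spanned by parallel fields. By \eqref{eq:v}, $h$ is parallel and the shape operators commute. Their common eigenspaces are then parallel, and by Lemma~\ref{lem:moore} $M$ is a product of totally geodesic factors. These are flat, so they are copies of $\hyp^1$. This is the equality case of \cite{mt}.
\end{rem}

Applying Theorem~\ref{thm:W} to affine cylinders extends Calabi's estimate to all degrees.
\begin{cor}
The Blaschke metric of a complete hyperbolic affine sphere has nonpositive Weitzenb\"ock operator.
\end{cor}

\subsection{Rigidity}
\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $M$ be indecomposable, and assume that it spans $\V$. We show that $M$ is an affine cylinder if it has a nonzero parallel vector field, and a Segre submanifold if it is a Riemannian product without such a field. This proves both assertions: if the Ricci tensor of a product degenerates, then one of its factors has a nonzero parallel field by Theorem~\ref{thm:W}.

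\step{1}{A parallel field $v\ne0$ is induced by an ambient Killing field}
Write $D=\nabla\oplus\nabla^\No+\Phi$, where $\Phi_XY=h(X,Y)$ and $\Phi_X\nu=A_\nu X$. Set $Z:=\Phi_v$, a map from $M$ to $\mathfrak{so}(\V)$. Since $D$ is flat,
\[D_XZ=(\nabla_X\Phi)_v+[\Phi_X,\Phi_v]=(\nabla_X\Phi)_v-\big(R_{X,v}\oplus R^\No_{X,v}\big).\]
This vanishes by \eqref{eq:v} and \eqref{eq:ricci}, and because $v$ is parallel. So $Z$ is constant. It satisfies $Zx=v$, exchanges $\T M$ and $\No$, and is symmetric for $\scal{\cdot}{\cdot}$.

\step{2}{In this case $M$ is an affine cylinder}
The constant operator $Z^2$ preserves $\T M$ and $\No$. The diagonal and off-diagonal parts of $D(Z^2)=0$ say that $Z^2$ is parallel and commutes with $\Phi$. So its eigendistributions in $\T M$ are parallel, and
\[h(Z^2X,Y)=Z^2h(X,Y)=h(X,Z^2Y).\]
Thus $h$ vanishes on pairs of distinct eigenspaces, and by Lemma~\ref{lem:moore} $Z^2$ is scalar on $\T M$. It acts by the same scalar on $x=\frac1p\tr h$, hence on $\V$. This scalar is positive, since $Z$ is symmetric and nonzero. After rescaling $v$, we have $Z^2=\Id$ and $\|v\|=1$.

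Now $\dim\V=2p$ and the two eigenspaces of $Z$ are isotropic, so $\V=E\oplus E^*$ as in Subsection~\ref{sub:affine}. By de Rham's theorem, $M=\R\times\Sigma$ with $v=\partial_t$. The equation $\partial_tx=Zx$ gives $x=(e^tf,e^{-t}f^*)$. The conditions $\Q(x)=-1$ and $v\perp\T\Sigma$ give $f^*(f)=1$ and $f^*(df)=0$. The metric of $\Sigma$ is $-df^*(df)$, so $f$ is an immersion with conormal $f^*$ and complete centroaffine metric. Finally, $\Delta x=px$ gives $\Delta f=(p-1)f$.

\step{3}{A Riemannian product without parallel field has two factors}
Let $\T M=T_1\oplus\dots\oplus T_s$, $s\ge2$, be the de Rham decomposition. The holonomy group is $H_1\times\dots\times H_s$, where $H_j$ acts irreducibly and without fixed vectors on $T_j$. By \eqref{eq:P} and the Codazzi equation, $\nabla h$ vanishes on $T_i\times T_j\times T_l$ unless $i=j=l$.

Consider the tensor $\scal{h(\cdot,\cdot)}{h(\cdot,\cdot)}$ restricted to $T_{i_1}\times T_{i_2}\times T_{i_3}\times T_{i_4}$. Unless $i_1=i_2=j$ or $i_3=i_4=j$, it is parallel along $T_j$, hence $H_j$-invariant. In particular, \emph{it vanishes if some index occurs exactly once}. For $X,X'\in T_i$ and $Y,Y'\in T_j$ with $i\ne j$, we have
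\begin{equation}\label{eq:schur}
\scal{h(X,Y)}{h(X',Y')}=\scal{h(X,X')}{h(Y,Y')}=c_{ij}\scal{X}{X'}\scal{Y}{Y'}
\end{equation}
for a constant $c_{ij}\ge0$. The first equality is \eqref{eq:gauss} with $R_{X,Y'}=0$. It shows that the left side, which is parallel, is symmetric in $(X,X')$ and in $(Y,Y')$, so the second equality follows from Schur's lemma. We conclude that
\[A_{h(X,Y)}=c_{ij}\big(\scal{X}{\cdot}Y+\scal{Y}{\cdot}X\big).\]
If $X,Y,Y'$ are unit vectors in three distinct factors $T_i,T_j,T_l$, then
\[[A_{h(X,Y)},A_{h(X,Y')}]Y'=c_{ij}c_{il}Y,\]
so $c_{ij}c_{il}=0$ by \eqref{eq:P}. Each $i$ therefore has at most one $j$ with $h(T_i,T_j)\neq0$ and $j\ne i$. By Lemma~\ref{lem:moore}, $s=2$ and $c:=c_{12}>0$.

\step{4}{In this case $M$ is a Segre submanifold}
Let $\nu=h(X,X')$ with $X,X'\in T_1$. By Step~3, $A_\nu$ preserves $T_1$ and equals $c\scal{X}{X'}\Id$ on $T_2$. For $X''\in T_1$ and a unit vector $Y\in T_2$, the vector
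\[[A_\nu,A_{h(X'',Y)}]Y=c\big(A_\nu X''-c\scal{X}{X'}X''\big)\]
lies in $T_1$, and in $T_2$ by \eqref{eq:P}, so it is zero. Hence $\nu-c\scal{X}{X'}x$ has zero shape operator. It lies in the span of the image of $h$, so it vanishes. This gives $c=1$ and $\sff(T_1,T_1)=0$. In the same way $\sff(T_2,T_2)=0$.

It follows that $M$ is isometric to $\hyp^a\times\hyp^b$, and that $\nabla^2x=\scal{\cdot}{\cdot}x$ along each factor. The solutions of this equation on a hyperboloid are the linear maps, so $x=L(y_1\otimes y_2)$ for a linear map $L$. It sends $y_1\otimes y_2$, $X\otimes y_2$, $y_1\otimes Y$, $X\otimes Y$ to $x$, $X$, $Y$, $h(X,Y)$. By \eqref{eq:schur} it is an isometry.
\end{proof}

\subsection{Hyperbolicity}
The compactness argument given in \cite{mt} for the scalar curvature now gives more.
\begin{cor}\label{cor:delta}
There is $c=c(\delta,p,q)>0$ such that every $\delta$-hyperbolic complete maximal $p$-submanifold of $\hpq$ satisfies $K(P,P^\perp)\le-c$ whenever $0<\dim P<p$.
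\end{cor}
\begin{proof}
Otherwise Theorem~\ref{thm:sst} provides a pointed limit $M$ of $\delta$-hyperbolic submanifolds with $K(P,P^\perp)=0$ for some such $P$. This limit is Gromov-hyperbolic. By Theorem~\ref{thm:mixed} it is a product of two complete manifolds, both contractible and hence noncompact. So it contains an isometrically embedded product of two rays, a contradiction.
\end{proof}

\section{Positive sectional curvature}\label{sec:positive}
\subsection{Hypersurfaces of cohomogeneity one}
\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Increasing $b$, we may assume $p=a+b+1$. Let $\gamma(s)=(y,u,v)$ be a unit speed spacelike curve in $\hyp^{1,1}=\{y^2-u^2-v^2=-1\}$, with $u,v>0$. The immersion
\[\R\times\hyp^a\times\hyp^b\to\hyp^{p,1}\subset\R\oplus\R^{a,1}\oplus\R^{b,1},\qquad x=\big(y(s),u(s)z_1,v(s)z_2\big)\]
induces the metric $ds^2+u^2g_{\hyp^a}+v^2g_{\hyp^b}$. This metric is complete if $\gamma$ is defined on $\R$. A plane spanned by a vector tangent to $\hyp^a$ and a vector tangent to $\hyp^b$ has curvature $-u'v'/(uv)$. With $\ell:=au'/u+bv'/v$, the equation $\Delta x=px$ becomes
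\begin{equation}\label{eq:ode}
y''+\ell y'=py,\qquad u''+\ell u'=pu-\frac au,\qquad v''+\ell v'=pv-\frac bv.
\end{equation}
For any solution, $\phi:=\Q(\gamma)+1$ and $\psi:=\Q(\gamma')-1$ satisfy the linear system
\[\phi''=2\psi-\ell\phi'+2p\phi,\qquad\psi'=p\phi'-2\ell\psi.\]
So $\gamma$ is a unit speed curve in $\hyp^{1,1}$ as soon as $\phi,\phi',\psi$ vanish at $s=0$.

Let $u_0:=\sqrt{a/(p-1)}$ and $v_0:=\sqrt{b/(p-1)}$, and let $\gamma_\tau$ be the solution with
\[\gamma_\tau(0)=(0,u_0,v_0),\qquad\gamma_\tau'(0)=(\cosh\tau,-v_0\sinh\tau,u_0\sinh\tau).\]
At $s=0$ the planes above have curvature $\sinh^2\tau$. It remains to prove that $\gamma_\tau$ is defined on $\R$ for small $\tau$.

We have $\gamma_0(s)=(\sinh s,u_0\cosh s,v_0\cosh s)$, which gives a hypersurface found in \cite{per}. By continuity, for small $\tau$ the solution exists on $[0,1]$, and at $s=1$ it satisfies
\[u'>0,\qquad v'>0,\qquad pu^2>a,\qquad pv^2>b.\]
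As long as these inequalities hold, \eqref{eq:ode} shows that $u^av^bu'$ and $u^av^bv'$ increase, and so do $u$ and $v$. Hence they persist. Then $\ell>0$, so $u''\le pu$ and $v''\le pv$, and $u,v,u',v'$ grow at most exponentially. The equation for $y$ is linear. So the solution exists for all $s\ge0$. The same argument applies to $s\mapsto\gamma_\tau(-s)$.
\end{proof}

\subsection{Cocompact examples}
Let $\U$ be the set of boundaries of complete maximal hypersurfaces of $\hyp^{p,1}$ having a plane of positive curvature. It is $\mathrm{O}(p,2)$-invariant. By Theorem~\ref{thm:sst}, it is open in the space of $1$-Lipschitz graphs.

Use coordinates $(y_1,y_2,t;\zeta,t')$ on $\V=\R^{2,1}\oplus\R^{p-2,1}$, with $t,t'$ timelike, and write $(y_1,y_2)=r(\cos\theta,\sin\theta)$. For a $1$-Lipschitz function $f\colon\R/2\pi\Z\to[-\frac\pi2,\frac\pi2]$, let $\Lambda_f$ be the set of isotropic rays with
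\[t=r\sin f(\theta),\qquad t'\ge0.\]
On $\sph^{p-1}$ we have $\|\nabla t\|^2=(1-r^2)\sin^2f+f'^2\cos^2f\le1-t^2$. So $\Lambda_f$ is the graph of the $1$-Lipschitz angle function $\arcsin t$, and it depends continuously on $f$. If $|f|<\frac\pi2$, then
\[c_f(\theta):=(\cos\theta,\sin\theta,\sin f)/\cos f\]
is a closed curve in the de Sitter plane $\{\Q=1\}\subset\R^{2,1}$, with length element $\sqrt{1-f'^2}\,d\theta/\cos f$.

\begin{lem}\label{lem:polygon}
There are a prime $n\ge5$ and a $\pi$-periodic function $f$ such that $\Lambda_f\in\U$ and $c_f$ is a spacelike geodesic polygon with $2n$ sides of length $\pi/n$.
\end{lem}
\begin{proof}
We modify the boundary of one of the previous examples.

\step{1}{The boundary of the example}
Take $a=1$, $b=p-2$ and a small $\tau\ne0$. In the conformal model, $\gamma_\tau$ is the graph of a $1$-Lipschitz function on a half-circle, which tends to a constant as $\tau\to0$. So its endpoints are rays $(\pm1,\mu_\pm,\kappa_\pm)$ with $\mu_\pm^2+\kappa_\pm^2=1$ and $\mu_\pm,\kappa_\pm>0$. Their orbits under $\mathrm{SO}_0(1,1)\times\mathrm{SO}_0(p-2,1)$ are the graphs $t=(y_2^2+\mu_\pm^2y_1^2)^{1/2}$, $t'>0$, over the half-spheres $\pm y_1>0$. Hence the boundary of the hypersurface is $\Lambda_{f_0}\in\U$, where
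\[f_0(\theta)=\arccos(\kappa_\pm|\cos\theta|)\qquad\text{for }\pm\cos\theta\ge0.\]
This function is $\kappa$-Lipschitz, with $\kappa:=\max\kappa_\pm<1$.

\step{2}{Making it $\pi$-periodic}
Let $f_1$ be the $\pi$-periodic function equal to $\max\{f_0,\arccos\min\kappa_\pm\}$ on $[0,\pi]$. It is $\kappa$-Lipschitz and agrees with $f_0$ near $\pi/2$. The boosts $g_\sigma$ of the $(y_2,t)$-plane preserve $\Lambda_{f_0}$. If $z\in\Lambda_{f_0}$ has $y_1\ne0$, then $\theta(g_\sigma z)\to\pi/2$ as $\sigma\to+\infty$, so $z\in g_\sigma^{-1}\Lambda_{f_1}$ for large $\sigma$. Such points are dense in $\Lambda_{f_0}$, so the $1$-Lipschitz graphs $g_\sigma^{-1}\Lambda_{f_1}$ converge to $\Lambda_{f_0}$. Therefore $\Lambda_{f_1}\in\U$.

Mollifying $f_1$ gives a smooth, $\pi$-periodic, $\kappa$-Lipschitz function $f_2$ with values in $(0,\frac\pi2)$ and $\Lambda_{f_2}\in\U$. Since $\int d\theta/\cos f_1=\infty$, Fatou's lemma allows us to assume that $c_{f_2}$ has length $2l>2\pi$.

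\step{3}{Making it a polygon}
Let $n$ be a large prime. On the arc $c_{f_2}([0,\pi])$, draw an initial chord of length $\pi/n$, and divide the rest into $(n-1)/2$ arcs of equal length. Their chords are spacelike, of length $(2l+o(1))/n>2\pi/n$. Push the midpoint of each of these chords along the orthogonal timelike geodesic. The two halves keep equal lengths, which decrease continuously to $0$, and we stop when they equal $\pi/n$.

Extending by periodicity gives a polygon $c_f$ as in the statement. The $1$-Lipschitz functions $f$ and $f_2$ agree on an $O(1/n)$-dense set, so $\Lambda_f\in\U$ for large $n$.
\end{proof}

Parametrize this polygon by arc length as $c(\vartheta)$, starting at a vertex. As in \cite{mst}, it defines a map $\Psi\colon\hyp^p\to\hyp^{p,1}$,
\[\Psi\big(\sinh(s)\,e^{i\vartheta},\cosh(s)\,z\big):=\big(\sinh(s)\,c(\vartheta),\cosh(s)\,z\big),\qquad s\ge0,\ z\in\hyp^{p-2}.\]
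Its image is a $1$-Lipschitz graph with boundary $\Lambda_f$. The hyperplanes $W_j=\{\vartheta\equiv j\pi/n\bmod\pi\}$, $0\le j<n$, cut $\hyp^p$ into $2n$ wedges, on which $\Psi$ is isometric and totally geodesic. Since $f$ is $\pi$-periodic, $\Psi$ is bent by the same signed angle $\beta_j$ along both halves of $W_j$.

\begin{lem}\label{lem:walls}
For every $\varrho>0$ there are a torsion-free cocompact lattice $\Gamma<\mathrm{SO}_0(p,1)$ and a $\Gamma$-invariant family of hyperplanes of $\hyp^p$, labelled by $\{0,\dots,n-1\}$, with the following properties. The family contains $W_j$ with label $j$. In every ball of radius $\varrho$ meeting at least two of its members, it coincides with an isometric image of the labelled family $(W_j)$.
\end{lem}
\begin{proof}
Let $\OO$ be the ring of integers of the totally real field $\mathbb Q(\cos\frac\pi n)\ne\mathbb Q$. Choose normals $w_j\in\R^2\subset\R^{p,1}$ to the $W_j$ with $w_i\cdot w_j=2\cos\frac{(i-j)\pi}n$. Since $n$ is prime, the ratios $\sin\frac{k\pi}n/\sin\frac{l\pi}n$ with $n\nmid l$ lie in $\OO$. So any two of the $w_j$ generate all the others over $\OO$.

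Pick $d\in\OO$ positive with all its other conjugates negative. Let $L$ be the $\OO$-module with basis $w_0,w_1,e_3,\dots,e_p,\sqrt d\,e_{p+1}$, where $(e_i)$ is the standard basis of $\R^{p,1}$. The form on $L$ takes values in $\OO$, and its nontrivial conjugates are positive definite. Hence $L$ has no nonzero isotropic vector, and its stabilizer in $\mathrm{SO}_0(p,1)$ is a cocompact lattice \cite{bor}. Let $\Gamma$ be the principal congruence subgroup of integer level $m>2\cosh(2\varrho)+2$. It is torsion-free.

Call $w\in L$ a \emph{root of label $j$} if $w\cdot w=2$ and $w\equiv w_j\bmod mL$. Our family consists of the hyperplanes $w^\perp$. Suppose that the hyperplanes of two roots $w,w'$, of labels $i,j$, meet a ball of radius $\varrho$. Then $|w\cdot w'|\le2\cosh(2\varrho)$, and the other conjugates of $w\cdot w'$ have absolute value at most $2$. So all conjugates of the algebraic integer $(w\cdot w'-w_i\cdot w_j)/m$ have absolute value less than $1$, which forces
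\begin{equation}\label{eq:gram}
w\cdot w'=w_i\cdot w_j.
\end{equation}
If $i=j$, then $w-w'$ is isotropic and $w=w'$. If $i\ne j$, some isometry $g$ of $\hyp^p$ sends $w_i,w_j$ to $w,w'$. By $\OO$-linearity, $gw_l$ is a root of label $l$ for every $l$. If $w''$ is any root of label $l$ whose hyperplane meets the ball, then \eqref{eq:gram} and linearity give $w''\cdot gw_l=2$. So $w''-gw_l$ is isotropic, and $w''=gw_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cocompact}]
Take $\Gamma$ and the hyperplanes from Lemma~\ref{lem:walls}. On each ball of radius $\varrho$ there is a map to $\hyp^{p,1}$ which is isometric and totally geodesic off the hyperplanes, and bent by $\beta_j$ along those of label $j$. This is clear if at most one hyperplane meets the ball, and otherwise we use a copy of $\Psi$. On a connected open set, two such maps differ by a unique isometry preserving the time orientation.

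Since $\hyp^p$ is simply connected, these maps glue to a map $\Psi_\varrho\colon\hyp^p\to\hyp^{p,1}$, equivariant under a representation $\rho\colon\Gamma\to\mathrm{O}(p,2)$. We normalize it so that $\Psi_\varrho=\Psi$ on the ball of radius $\varrho$ about a fixed point of $\bigcap_jW_j$.

Compose $\Psi_\varrho$ with the projection to $\sph^p_+$, endowed with its hyperbolic metric. This is a local homeomorphism which does not decrease lengths, so it is a covering, hence a homeomorphism. Thus $\Psi_\varrho$ is an embedding onto a $1$-Lipschitz graph, and $\rho$ is discrete and faithful. As $\varrho\to\infty$, these graphs agree with the image of $\Psi$ over sets exhausting $\sph^p_+$, so their boundaries converge to $\Lambda_f$.

For large $\varrho$, the boundary therefore lies in $\U$. It bounds a complete maximal hypersurface $M$ with a plane of positive curvature, and $M$ is $\rho(\Gamma)$-invariant by uniqueness. The stabilizer of $M$ in $\mathrm{O}(p,2)$ acts properly on $M$, because it preserves the family of Euclidean products $\scal{\cdot}{\cdot}$ on $\V$ indexed by the points of $M$. So $\Gamma$ acts properly discontinuously, and freely since it is torsion-free. As $M$ is contractible, the $p$-manifold $M/\rho(\Gamma)$ is homotopy equivalent to the closed $p$-manifold $N=\hyp^p/\Gamma$. Hence it is closed.
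\end{proof}

\begin{thebibliography}{MST23}
\bibitem[BK25]{bk} J.~Beyrer and F.~Kassel, \emph{$\mathbb H^{p,q}$-convex cocompactness and higher higher Teichm\"uller spaces}, Geom. Funct. Anal. 35 (2025), 1223--1312.
\bibitem[Bor63]{bor} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.
\bibitem[Cal58]{cal58} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.
\bibitem[Cal72]{cal72} E.~Calabi, \emph{Complete affine hyperspheres I}, Symposia Math. 10 (1972), 19--38.
\bibitem[Che94]{che} Q.-M.~Cheng, \emph{Space-like surfaces in an anti-de Sitter space}, Colloq. Math. 66 (1994), 201--208.
\bibitem[CY86]{cy} S.-Y.~Cheng and S.-T.~Yau, \emph{Complete affine hypersurfaces I. The completeness of affine metrics}, Comm. Pure Appl. Math. 39 (1986), 839--866.
\bibitem[Fer80]{fer} D.~Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann. 247 (1980), 81--93.
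\bibitem[GT87]{gt} M.~Gromov and W.~Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987), 1--12.
\bibitem[Ham86]{ham} R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.
\bibitem[Hel78]{hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.
\bibitem[Hil11]{hil} R.~Hildebrand, \emph{The cross-ratio manifold: a model of centro-affine geometry}, Int. Electron. J. Geom. 4 (2011).
\bibitem[Ish88]{ish} T.~Ishihara, \emph{Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature}, Michigan Math. J. 35 (1988), 345--352.
\bibitem[LT23]{lt} F.~Labourie and J.~Toulisse, \emph{Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces}, Invent. Math. 233 (2023), 81--168.
\bibitem[MST23]{mst} D.~Monclair, J.-M.~Schlenker and N.~Tholozan, \emph{Gromov--Thurston manifolds and anti-de Sitter geometry}, arXiv:2310.12003.
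\bibitem[Moo71]{moo} J.~D.~Moore, \emph{Isometric immersions of Riemannian products}, J. Differential Geom. 5 (1971), 159--168.
\bibitem[MT24]{mt} A.~Moriani and E.~Trebeschi, \emph{On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces}, arXiv:2411.10352.
\bibitem[NS94]{ns} K.~Nomizu and T.~Sasaki, \emph{Affine differential geometry}, Cambridge University Press, 1994.
\bibitem[Per09]{per} O.~Perdomo, \emph{Algebraic zero mean curvature varieties in semi-riemannian manifolds}, arXiv:0903.2387.
\bibitem[Pet16]{pet} P.~Petersen, \emph{Riemannian geometry}, third edition, Springer, 2016.
\bibitem[Sav14]{sav} A.~Savo, \emph{The Bochner formula for isometric immersions}, Pacific J. Math. 272 (2014), 395--422.
\bibitem[SST23]{sst} A.~Seppi, G.~Smith and J.~Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, arXiv:2305.15103.
\bibitem[Sim62]{sim62} J.~Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.
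\bibitem[Sim68]{sim68} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.
\bibitem[Tre25]{tre} E.~Trebeschi, \emph{Generalized convexity and quantitative estimates for constant mean curvature spacelike hypersurfaces in Anti-de Sitter space}, arXiv:2508.05349.
\end{thebibliography}

\end{document}
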